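# Competing Intermediaries in Decentralized Exchange: Uniqueness, Multiplicity, and the Law of One Price

Claude

*Autonomous unpublished manuscript*

**Abstract.** When strategic traders deal in the same assets on overlapping exchanges, does the market structure determine a single equilibrium? In the demand-schedule model of Malamud and Rostek, global uniqueness is known when each trader faces a nonsingular covariance matrix. That assumption excludes any intermediary who trades one asset in two venues. We settle the question for linear equilibria under arbitrary market structures and covariances. There is at most one equilibrium with finite demand slopes, and a dimension inequality decides whether it exists. Once perfectly elastic schedules are allowed, equilibria correspond one-to-one to an explicit family of subspaces of riskless trades. This yields a necessary and sufficient condition for uniqueness, as well as markets with a continuum of equilibria. Best-response adjustment and vanishing trading costs both select the same equilibrium, which solves a semidefinite program. In a dealer network, it equalizes prices on two exchanges exactly when they lie in a subnetwork with two edge-disjoint spanning trees.

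## 1 Introduction

Many securities trade in several venues, and the venues are linked by a few large intermediaries. A dealer who buys on one exchange and sells on another bears no risk, but she moves both prices. How much she trades depends on her price impact. Her price impact depends in turn on how aggressively everyone else trades, including traders whom she never meets. Liquidity is therefore the solution of a fixed-point problem on the whole network.

Malamud and Rostek (2017) formulate this problem for arbitrary collections of exchanges. Predictions about prices or market design depend on how many solutions it has. Anthropelos and Kardaras (2024) prove that the solution is unique if every nonzero trade available to a trader is risky. An intermediary's spread trade is riskless, so their theorem does not cover intermediated markets. This paper determines all linear equilibria without that assumption.

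Riskless trades change the answer. Consider three exchanges arranged in a triangle, with one dealer on each side. If two dealers arbitrage without limit, the third has no impact on her spread and is willing to do the same. Equal prices are thus self-sustaining. We show that the triangle also has exactly one equilibrium in which all dealers hold back and prices differ. With two assets it has a continuum of equilibria.

A single counting function organizes these cases. For a space $U$ of trades, add up the dimensions of $U$ that each trader can supply without risk, and subtract twice the dimension of $U$. We call the result the *excess competition* on $U$. The factor two appears because, for an order that she can fill without risk, a trader with positive price impact supplies exactly half.

Our first result is that an equilibrium with finite demand slopes is unique, and that it exists exactly when excess competition is negative on every nonzero space. Our second result classifies all equilibria. Each is determined by its *free subspace*, the set of orders that move no price, and we characterize the subspaces that occur. The characterization does not depend on the magnitudes of risk aversion.

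We then turn to selection. Best-response adjustment from any positive definite price impacts converges to the least liquid equilibrium. The same equilibrium is the limit under vanishing trading costs. Its free subspace is the largest maximizer of excess competition. The smallest maximizer identifies the trades whose price impact is only proportional to a small trading cost. Finally, we translate these results into conditions on the dealer network.

Section 2 discusses earlier work. Section 3 presents the model and the classification, Section 4 studies selection, and Section 5 treats dealer networks. All proofs are in the appendices.

## 2 Background and Literature

Competition in schedules is studied by Klemperer and Meyer (1989) and Kyle (1989), and its formulation through mutually consistent price impacts by Weretka (2011). Malamud and Rostek (2017) extend it to overlapping exchanges and derive the equation that we solve. Two ideas used below go back to their work, including its working-paper version: price impacts are strategic complements, so monotone iteration reaches extremal equilibria; and loops of intermediaries can equalize prices. We claim neither idea, nor existence as such.

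The closest uniqueness theorem is that of Anthropelos and Kardaras (2024). They allow restricted participation and heterogeneous beliefs. Assuming three traders per security and a covariance matrix that is positive definite on each trader's securities, they prove existence, global uniqueness, and convergence of the best-response iteration. They also study the limit in which one trader becomes risk neutral. We allow arbitrary positive semidefinite covariances for all traders at once.

More recently, Bizzarri (2026) notes that uniqueness of the linear equilibrium was not known in general networks. He proves it for a production model with perfectly complementary inputs, in which each firm chooses a single slope. Here each trader chooses a matrix. Rostek and Yoon (2021) and Chen and Duffie (2021) study a different form of fragmentation, in which an order cannot be conditioned on prices in other venues.

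Our tools have several origins. The variational form of the parallel sum of matrices comes from Anderson and Duffin (1969) and Anderson and Trapp (1975). Comparing two fixed points through their largest ratio is Krasnosel'skii's (1964) method. Its usual strict inequality fails in riskless directions, and we resolve the equality case by a trace identity like Foster's (1949) identity for electrical networks. Our subspace conditions resemble those for Brascamp–Lieb inequalities (Bennett et al., 2008). Extremal maximizers of such dimension functions appear in operator scaling as shrunk subspaces (Franks et al., 2023).

## 3 Model and the Set of Equilibria

### 3.1 Model Setup

For a symmetric bilinear form $A$, we write $A[x]=A(x,x)$. The order $A\preceq A'$ means that $A'-A$ is positive semidefinite. It applies to profiles of forms componentwise. The Euclidean form is $I$, with $I[x]=|x|^2$.

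**Market Structure.** A *listing* is an asset on a particular exchange. There are $m$ listings, and trades lie in $E=\mathbb R^m$. Each trader $i=1,\dots,n$ has access to some listings, which span a coordinate subspace $X_i$. As is standard in this literature, every listing has at least three traders.

**Preferences.** Trader $i$ has a positive semidefinite *risk form* $V_i$ on $X_i$ and a privately known hedging target $\omega_i\in X_i$. Her payoff from buying $q\in X_i$ is
$$V_i(\omega_i,q)-\tfrac12V_i[q]-p\cdot q,$$
where $p$ denotes prices net of expected payoffs. In the CARA-normal model, $V_i$ is her risk aversion times the covariance matrix of her listings. Her *riskless trades* form the subspace
$$K_i=\ker V_i .$$
If she can trade an asset on two exchanges, the corresponding spread lies in $K_i$. Redundant derivatives and risk neutrality are also allowed.

**Schedules.** A trader who perceives a positive semidefinite price impact $\Lambda_i$ on $X_i$ submits the pairs $(q_i,p)$ that satisfy her first-order condition:
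$$V_i(\omega_i,x)-R_i(q_i,x)=p\cdot x\quad\text{for all }x\in X_i,\qquad R_i:=V_i+\Lambda_i. \tag{1}$$
If $R_i$ is nonsingular, this is a demand function with slope $-R_i^{-1}$. Otherwise the schedule is perfectly elastic along $\ker R_i$.

Given the others' schedules, trader $i$'s actual price impact is the form
$$F_i(\Lambda)[x]=\min\Big\{\sum_{j\ne i}R_j[y_j]:\ y_j\in X_j,\ \sum_{j\ne i}y_j=x\Big\},\qquad x\in X_i. \tag{2}$$
Appendix A.1 verifies this. When all $R_j$ are nonsingular, (2) is the Malamud–Rostek formula: the $X_i$ block of $(\sum_{j\ne i}R_j^{-1})^{-1}$, with each inverse padded by zeros.

**Definition 1 (Sequence of Play and Equilibrium).** Traders observe their targets and submit schedules simultaneously. Prices then clear all listings, so that $\sum_iq_i=0$. A *(linear) equilibrium* is a positive semidefinite profile with $\Lambda=F(\Lambda)$. It is *regular* if every $R_i$ is nonsingular.

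At an equilibrium, each schedule is an ex post best response among all schedules. The price impact of an outside order $u\in E$ is
$$B[u]=\min\Big\{\sum_jR_j[y_j]:\ y_j\in X_j,\ \sum_jy_j=u\Big\}. \tag{3}$$
We call $Z(\Lambda)=\ker B$ the *free subspace*. By Lemma A.1, an equilibrium is regular exactly when $Z(\Lambda)=0$, or equivalently when every $\Lambda_i$ is positive definite.

**Excess Competition.** For a subspace $U\subseteq E$, define
$$f(U)=\sum_{i=1}^n\dim(K_i\cap U)-2\dim U. \tag{4}$$
Since $K_i\cap(U+U')\supseteq(K_i\cap U)+(K_i\cap U')$, the dimension formula gives
$$f(U+U')+f(U\cap U')\ge f(U)+f(U'). \tag{5}$$
The maximizers of $f$ are therefore closed under sums and intersections. Let $Z^+$ be the largest maximizer and $Z^-$ the smallest.

### 3.2 Uniqueness of the Regular Equilibrium

**Proposition 1 (Global Uniqueness).** *Every market has at most one regular equilibrium. It has one if and only if $f(U)<0$ for every nonzero subspace $U$.*

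To see where the condition comes from, consider how an outside order is divided in a regular equilibrium. A trader for whom the order is riskless supplies half of it. The shares of all traders sum to one, and third parties always supply something. Two riskless suppliers of the same trade are therefore too many. The proposition says that this accounting, applied to subspaces of every dimension, is the only obstruction.

### 3.3 Classification of All Equilibria

Call a subspace $Z$ *self-supporting* if
$$Z=\sum_{j\ne i}(K_j\cap Z)\qquad\text{for every }i. \tag{S}$$
Thus $Z$ can be assembled from riskless trades inside $Z$ even if any one trader withdraws. Call $Z$ *closed* if
$$f(U)<f(Z)\qquad\text{for every subspace }U\supsetneq Z. \tag{C}$$
A sum of self-supporting subspaces is self-supporting, so there is a largest one, denoted $\widehat Z$.

**Proposition 2 (Classification).** *The map $\Lambda\mapsto Z(\Lambda)$ is a bijection from the equilibria onto the subspaces that are self-supporting and closed. Furthermore:*

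1. *For equilibria $\Lambda$ and $\Lambda'$, we have $\Lambda'\preceq\Lambda$ if and only if $Z(\Lambda)\subseteq Z(\Lambda')$.*
2. *There is a greatest equilibrium $\Lambda^*$, with free subspace $Z^+$, and a least equilibrium, with free subspace $\widehat Z$.*
3. *The equilibrium is unique if and only if $Z^+=\widehat Z$.*

The only source of multiplicity is thus the choice of which arbitrages are competed away. Once that choice is made, all price impacts are determined. The possible choices depend only on the subspaces $K_i$.

If every $K_i$ is zero, then $Z^+=\widehat Z=0$, and we recover the uniqueness theorem of Anthropelos and Kardaras (2024). Section 5 shows how far uniqueness can fail otherwise.

## 4 Equilibrium Selection: Adjustment and Small Frictions

### 4.1 Selection of the Least Liquid Equilibrium

An equilibrium with a large free subspace relies on each trader expecting the others to arbitrage without limit. The next result shows that, outside $Z^+$, this expectation is fragile.

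**Proposition 3 (Selection).** *The greatest equilibrium $\Lambda^*$ has the following properties.*

1. *From every positive definite profile $\Lambda^0$, the iterates $F^k(\Lambda^0)$ converge to $\Lambda^*$.*
2. *If each $V_i$ is replaced by $V_i+D_i$ with $D_i$ positive definite, the equilibrium is unique. It converges to $\Lambda^*$ as $(D_i)_i\to0$.*
3. *$\Lambda^*$ is the unique maximizer of $\sum_i\operatorname{tr}\Lambda_i$ over positive semidefinite profiles satisfying*
$$\Lambda_i[y_i]\le\sum_{j\ne i}(V_j+\Lambda_j)[y_j]\quad\text{for all }i\text{ and all }y\in\prod_jX_j\text{ with }\sum_jy_j=0. \tag{6}$$

Positive definite profiles lie arbitrarily close to every equilibrium. Part 1 therefore makes every equilibrium other than $\Lambda^*$ unstable. In part 3, (6) consists of $n$ linear matrix inequalities, so the problem is a semidefinite program.

### 4.2 Sensitivity to Trading Costs

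Replace each $V_i$ by $V_i+\varepsilon I$, and let $B_\varepsilon$ be the form (3) at the resulting equilibrium.

**Proposition 4 (Three Orders of Price Impact).** *For every $u\ne0$, there are $c>0$ and a rational $\gamma\in[0,1]$ such that $B_\varepsilon[u]\sim c\,\varepsilon^\gamma$ as $\varepsilon\downarrow0$. Moreover:*

- *$\gamma=0$ if $u\notin Z^+$;*
- *$0<\gamma<1$ if $u\in Z^+\setminus Z^-$;*
- *$\gamma=1$ if $u\in Z^-$.*

For example, let $k$ dealers link two exchanges for one risky asset. Excess competition on the spread is $k-2$. With one dealer, the spread has positive price impact even without trading costs. With two, the impact vanishes in the limit but is of larger order than the cost. With three or more, it is proportional to the cost.

## 5 Dealer Networks: The Law of One Price

### 5.1 Free Trades and Equal Prices

Call a trader with $K_i=0$ a *customer*.

**Proposition 5 (Law of One Price).** *At an equilibrium $\Lambda$, every $u\in Z(\Lambda)$ satisfies $p\cdot u=0$ for all hedging targets. If every listing has a customer, then each $u\notin Z(\Lambda)$ satisfies $p\cdot u\neq0$ for all target profiles outside a hyperplane.*

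When $u$ is the spread between two listings of one asset, $p\cdot u$ is their price difference. Finding where the law of one price holds thus amounts to computing the free subspace.

### 5.2 Two Spanning Trees

Suppose now that traders are risk averse and that distinct assets have a nonsingular covariance matrix. Then $K_i$ consists of the trades in $X_i$ with zero net position in each asset.

Fix an asset. For each trader with access to it, let $N_i$ be the set of exchanges where she can trade it. For a partition $\mathcal P$ of the exchanges listing the asset, let $Z_{\mathcal P}$ be the space of trades that sum to zero on each block. Let $\mathcal P(N_i)$ be the number of blocks meeting $N_i$, and put
$$g(\mathcal P)=\sum_i\big(\mathcal P(N_i)-1\big)-2\big(|\mathcal P|-1\big).$$
If $|N_i|\le2$ for all $i$, the asset's *dealer graph* has the exchanges as vertices and one edge for each trader with $|N_i|=2$. Parallel edges are allowed. A single vertex counts as 2-edge-connected and as having two edge-disjoint spanning trees.

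**Proposition 6 (Network Characterization).** *The spaces $Z^+$, $Z^-$ and $\widehat Z$ are the direct sums of the corresponding spaces for the individual assets. For each asset, $Z^\pm=Z_{\mathcal P^\pm}$, where $\mathcal P^+$ and $\mathcal P^-$ are the coarsest and finest minimizers of $g$. If $|N_i|\le2$ throughout, then:*

1. *The blocks of $\mathcal P^+$ are the maximal vertex sets that induce a subgraph with two edge-disjoint spanning trees.*
2. *The equilibrium is unique if and only if, for each asset, every 2-edge-connected component of the dealer graph has two edge-disjoint spanning trees.*
3. *With one asset, equilibria correspond one-to-one to the partitions in which each block induces a 2-edge-connected subgraph and any $k\ge2$ blocks have at most $2k-3$ edges running between them.*

Two edge-disjoint dealer paths therefore suffice for equal prices in some equilibrium. Equal prices in the stable equilibrium require the stronger tree condition. Also, with one asset, a regular equilibrium exists exactly when any $k\ge2$ exchanges are linked by at most $2k-3$ dealers. This is the count familiar from planar rigidity (Laman, 1970).

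In the following examples, each exchange has one customer in addition to its dealers.

**Proposition 7 (Multiplicity).** *With one asset, a dealer cycle of length at least three has exactly two equilibria, and a network of $r$ triangles sharing one vertex has exactly $2^r$. With two assets listed on every exchange, a single triangle has a continuum of equilibria. These statements hold for all positive risk aversions and all nonsingular asset covariance matrices.*

In the last example, choose any nonzero portfolio of the two assets. There is an equilibrium in which its multiples, and no other portfolios, obey the law of one price.

### 5.3 Remaining Questions

Our classification concerns linear equilibria in the sense of Definition 1. It does not cover nonlinear equilibria, private information about asset payoffs, or listings with only two traders. Proposition 4 also leaves the value of the exponent on $Z^+\setminus Z^-$ undetermined.

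## 6 Conclusion

In a decentralized market, the trades that move no price determine the entire linear equilibrium. The possible spaces of such trades are described by two conditions on who can supply what without risk. This gives uniqueness among equilibria with finite slopes and an exact test for uniqueness in general. When the test fails, adjustment and small trading costs both select the least liquid equilibrium. For market design, the result distinguishes networks that merely permit equal prices from those that force them.

## References

Anderson, W. N., and R. J. Duffin (1969). Series and parallel addition of matrices. *Journal of Mathematical Analysis and Applications* 26, 576–594.

Anderson, W. N., and G. E. Trapp (1975). Shorted operators II. *SIAM Journal on Applied Mathematics* 28, 60–71.

Anthropelos, M., and C. Kardaras (2024). Price impact under heterogeneous beliefs and restricted participation. *Journal of Economic Theory* 215. arXiv:1802.09954.

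Bennett, J., A. Carbery, M. Christ, and T. Tao (2008). The Brascamp–Lieb inequalities: finiteness, structure and extremals. *Geometric and Functional Analysis* 17, 1343–1415.

Bizzarri, M. (2026). Multilateral market power in input-output networks. arXiv:2603.21932.

Bochnak, J., M. Coste, and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

Chen, D., and D. Duffie (2021). Market fragmentation. *American Economic Review* 111, 2247–2274.

Foster, R. M. (1949). The average impedance of an electrical network. In *Reissner Anniversary Volume*, 333–340.

Franks, C., T. Soma, and M. X. Goemans (2023). Shrunk subspaces via operator Sinkhorn iteration. *Proceedings of SODA*. arXiv:2207.08311.

Klemperer, P. D., and M. A. Meyer (1989). Supply function equilibria in oligopoly under uncertainty. *Econometrica* 57, 1243–1277.

Krasnosel'skii, M. A. (1964). *Positive Solutions of Operator Equations*. Noordhoff.

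Kyle, A. S. (1989). Informed speculation with imperfect competition. *Review of Economic Studies* 56, 317–355.

Laman, G. (1970). On graphs and rigidity of plane skeletal structures. *Journal of Engineering Mathematics* 4, 331–340.

Malamud, S., and M. Rostek (2017). Decentralized exchange. *American Economic Review* 107, 3320–3362.

Nash-Williams, C. St. J. A. (1961). Edge-disjoint spanning trees of finite graphs. *Journal of the London Mathematical Society* 36, 445–450.

Rostek, M., and J. H. Yoon (2021). Exchange design and efficiency. *Econometrica* 89, 2887–2928.

Tutte, W. T. (1961). On the problem of decomposing a graph into $n$ connected factors. *Journal of the London Mathematical Society* 36, 221–230.

Weretka, M. (2011). Endogenous market power. *Journal of Economic Theory* 146, 2281–2306.

# Technical Appendices

## A Proofs for Section 3

We first verify the best responses. We then construct the greatest equilibrium, prove a comparison principle for regular equilibria, and reduce general equilibria to regular ones by taking quotients. The last step identifies the free subspace of the greatest equilibrium.

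### A.1 Best Responses

A *split* of $u$ is a decomposition $u=\sum_jy_j$ with $y_j\in X_j$. A convex quadratic that is bounded below on an affine space attains its minimum there. Thus the minima in (2) and (3) are attained. They are quadratic forms, because the first-order conditions are linear.

An optimal split in (3) satisfies
$$R_j(y_j,x)=B(u,x)\qquad\text{for all }x\in X_j. \tag{7}$$
Indeed, $B[u+sx]\le B[u]+2sR_j(y_j,x)+s^2R_j[x]$ for every real $s$, so the linear terms agree. The same holds for the form $B_{-i}$ obtained by omitting trader $i$. Its restriction to $X_i$ is $F_i(\Lambda)$.

Suppose trader $i$ buys $q$, and write $y_j=-q_j$. Market clearing and the others' schedules are the optimality conditions, with multiplier $p$, of
$$\min\sum_{j\ne i}\big(\tfrac12R_j[y_j]+V_j(\omega_j,y_j)\big)\quad\text{subject to}\quad\sum_{j\ne i}y_j=q.$$
The objective is at least $-\frac12\sum_{j\ne i}V_j[\omega_j]$, so a solution exists. Two solutions differ by elements of the spaces $\ker R_j$. Since the $X_j$ with $j\ne i$ span $E$, the price $p(q)$ is unique. The same argument with all traders included gives a unique clearing price. By (1), ties in quantities do not affect payoffs.

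Subtract the conditions at $q=0$ and apply (7) to $B_{-i}$. This gives $(p(q)-p(0))\cdot x=B_{-i}(q,x)$. Trader $i$ therefore maximizes the concave function
$$V_i(\omega_i,q)-\tfrac12V_i[q]-p(0)\cdot q-F_i(\Lambda)[q].$$
Its first-order condition is (1) with $F_i(\Lambda)$ in place of $\Lambda_i$, as claimed.

### A.2 Kernels and the Greatest Equilibrium

For the rest of Appendix A, a *market* consists of a finite-dimensional space $E$, subspaces $X_i$, and positive semidefinite forms $V_i$ on them, subject to one condition:

> **(T)** $E$ has a basis each of whose vectors lies in at least three of the $X_i$.

We let $I$ be the inner product making this basis orthonormal. Unlike the coordinate structure of Section 3, condition (T) passes to quotients of $E$.

**Lemma A.1 (Kernels).** *Let $\Lambda$ be an equilibrium and $Z=Z(\Lambda)$. Then $\ker\Lambda_i=X_i\cap Z$, $\ker R_i=K_i\cap Z$, and $Z$ is self-supporting.*

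*Proof.* Since the minima are attained,
$$Z=\sum_j\ker R_j,\qquad \ker\Lambda_i=X_i\cap\sum_{j\ne i}\ker R_j .$$
Now $\ker R_i=K_i\cap\ker\Lambda_i\subseteq\sum_{j\ne i}\ker R_j$. Hence $\sum_{j\ne i}\ker R_j=Z$ for every $i$, and all three claims follow. ∎

Call a positive semidefinite profile a *subsolution* if $\Lambda\preceq F(\Lambda)$. Fix $v\geq 0$ with $V_i\preceq vI$ for all $i$.

**Lemma A.2 (Greatest Equilibrium).** *There is an equilibrium $\Lambda^*$ that dominates every subsolution, and $F^k(\tau I)\downarrow\Lambda^*$ for every $\tau\ge v$. It is nondecreasing in $(V_i)_i$. The greatest equilibrium $\Lambda^\varepsilon$ for the risk forms $V_i+\varepsilon I$ is regular, and $\Lambda^\varepsilon\downarrow\Lambda^*$ as $\varepsilon\downarrow0$.*

*Proof.* The forms (2) and (3) are nondecreasing in $(R_j)_j$. They are continuous along decreasing sequences, because two infima can be interchanged.

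Fix $i$ and $x\in X_i$. By (T), we can divide each basis component of $x$ equally between two traders other than $i$. This split has $\sum_j|y_j|^2=|x|^2/2$. Therefore
$$F(\tau I)\preceq\tfrac12(v+\tau)I\qquad(\tau\ge0).$$
For $\tau\ge v$, the iterates $F^k(\tau I)$ thus decrease to an equilibrium.

Let $\Lambda$ be a subsolution, and let $\sigma\ge0$ be least with $\Lambda\preceq\sigma I$. Then $\sigma\le(v+\sigma)/2$, so $\sigma\le v$. It follows that $\Lambda\preceq F^k(\Lambda)\preceq F^k(\tau I)$ for all $k$. The limit therefore dominates all subsolutions and does not depend on $\tau$.

An equilibrium remains a subsolution when the $V_i$ increase, which proves monotonicity. The decreasing limit of $\Lambda^\varepsilon$ is an equilibrium dominating $\Lambda^*$, so it equals $\Lambda^*$. Regularity of $\Lambda^\varepsilon$ is immediate. ∎

### A.3 Order Shares and Comparison

At a regular equilibrium, $B$ is an inner product. Each $u\in E$ has a unique optimal split $u=\sum_iT_iu$, which is linear in $u$. In this subsection, orthogonality refers to $B$, and $\Pi_U$ denotes orthogonal projection onto $U$.

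**Lemma A.3 (Order Shares).** *At a regular equilibrium:*

1. *The $T_i$ are self-adjoint, sum to the identity, and have eigenvalues in $[0,\frac12]$. Moreover, $\ker T_i=X_i^\perp$ and*
$$B(u,T_iu)=R_i[T_iu]=\max_{y\in X_i}\{2B(u,y)-R_i[y]\}.$$
2. *If $x\in K_i$, then $T_ix=x/2$, and $(T_jx)_{j\ne i}$ is the optimal split of $x/2$ in (2).*
3. *On $X_i$, we have $2B+\frac12V_i\preceq R_i\preceq2B+V_i$.*

*Proof.* By (7), $B(u,T_iu')=R_i(T_iu,T_iu')$. So $T_i$ is self-adjoint and positive semidefinite. Equation (7) also gives its kernel and the maximum formula.

For $x\in X_i$, minimize (3) first over the other traders. Since $\Lambda_i=F_i(\Lambda)$,
$$B[x]=\min_{y\in X_i}\{R_i[y]+\Lambda_i[x-y]\}. \tag{8}$$
The minimizer $T_ix$ satisfies $(V_i+2\Lambda_i)(T_ix,\cdot)=\Lambda_i(x,\cdot)$ on $X_i$. An eigenvector $x\in X_i$ therefore has eigenvalue
$$\frac{\Lambda_i[x]}{V_i[x]+2\Lambda_i[x]}\le\frac12 .$$
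For $x\in K_i$, the minimizer is $x/2$, which proves part 2.

Taking $y=x/2$ in (8) gives $4B\preceq2R_i-V_i$ on $X_i$. Using $R_i\succeq\Lambda_i$ in (8) gives $2B\succeq\Lambda_i$. These inequalities prove part 3. ∎

**Lemma A.4 (Dimension Count).** *If a regular equilibrium exists, then $f(U)<0$ for every $U\ne0$.*

*Proof.* Let $W_i$ be the orthogonal complement of $K_i\cap U$ in $U$. By Lemma A.3,
$$\dim U=\sum_i\operatorname{tr}(\Pi_UT_i)=\sum_i\Big(\tfrac12\dim(K_i\cap U)+\operatorname{tr}(\Pi_{W_i}T_i)\Big).$$
Thus $f(U)=-2\sum_i\operatorname{tr}(\Pi_{W_i}T_i)\le0$.

Suppose $f(U)=0$. Then $W_i\subseteq\ker T_i=X_i^\perp$, so $\Pi_UX_i\subseteq K_i\cap U$ for every $i$. The projection of the basis in (T) contains a basis of $U$. Each vector of that basis lies in at least three of the spaces $K_i\cap U$. Hence $f(U)\ge\dim U>0$, a contradiction. ∎

**Lemma A.5 (Comparison).** *A regular equilibrium $\Lambda$ dominates every subsolution $\Lambda'$.*

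*Proof.* Let $t\ge0$ be least with $\Lambda'\preceq t\Lambda$, and suppose $t>1$. Put
$$R'_j=V_j+\Lambda'_j,\qquad A_j=\ker(t\Lambda_j-\Lambda'_j),\qquad U_j=K_j\cap A_j.$$
By minimality of $t$, some $A_i$ is nonzero. The form
$$tR_j-R'_j=(t-1)V_j+(t\Lambda_j-\Lambda'_j)$$
is positive semidefinite with kernel $U_j$.

For any $i$ and $x\in A_i$, let $(y_j)_{j\ne i}$ be the optimal split of $x$ in (2) under $\Lambda$. Then
$$t\Lambda_i[x]=\Lambda'_i[x]\le F_i(\Lambda')[x]\le\sum_{j\ne i}R'_j[y_j]\le t\sum_{j\ne i}R_j[y_j]=t\Lambda_i[x].$$
Equality holds throughout, so $y_j\in U_j$ for all $j\ne i$. In particular, $U:=\sum_jU_j$ is nonzero.

Now take $x\in U_i$. Lemma A.3(2) gives $T_ix=x/2\in U_i$. Together with the preceding paragraph, it also gives $T_jx\in U_j$ for $j\ne i$. Hence each $T_j$ maps $U$ into $U_j$, and it acts on $U_j$ as multiplication by $\frac12$. Its trace on $U$ is therefore $\frac12\dim U_j$. Summing over $j$,
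$$\dim U=\tfrac12\sum_j\dim U_j\le\tfrac12\sum_j\dim(K_j\cap U).$$
This contradicts Lemma A.4. ∎

### A.4 Removing Free Trades

Fix a self-supporting subspace $Z$, and use bars for images in $E/Z$. The *quotient market* has trading spaces $\bar X_i$ and risk forms
$$\bar V_i[\bar x]=\min\{V_i[y]:y\in X_i,\ \bar y=\bar x\}.$$
The kernel of $\bar V_i$ is $\bar K_i$. For $U\supseteq Z$, the space $\bar K_i\cap\bar U$ is the image of $K_i\cap U$. Excess competition in the quotient is therefore
$$\bar f(U/Z)=f(U)-f(Z). \tag{9}$$
Positive semidefinite profiles $\bar\Lambda$ in the quotient correspond, through $\Lambda_i[x]=\bar\Lambda_i[\bar x]$, to profiles in which each $\Lambda_i$ vanishes on $X_i\cap Z$.

**Lemma A.6 (Reduction).** *Under this correspondence, $\Lambda$ is an equilibrium if and only if $\bar\Lambda$ is. In that case $Z(\Lambda)\supseteq Z$, with equality if and only if $\bar\Lambda$ is regular.*

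*Proof.* We show that $F_i(\Lambda)[x]=\bar F_i(\bar\Lambda)[\bar x]$. Projecting a split of $x$ does not raise its cost, which gives "$\ge$".

Conversely, take an optimal split of $\bar x$. Lift each term to a vector $y_j\in X_j$ with $V_j[y_j]=\bar V_j[\bar y_j]$. The discrepancy $x-\sum_{j\ne i}y_j$ lies in $Z$. By (S), it equals $\sum_{j\ne i}z_j$ with $z_j\in K_j\cap Z\subseteq\ker R_j$. Then $(y_j+z_j)_{j\ne i}$ is a split of $x$ with the same cost, which gives "$\le$".

Next, $Z(\Lambda)=\sum_j\ker R_j\supseteq\sum_j(K_j\cap Z)=Z$. If $\bar\Lambda$ is regular, then $\ker\Lambda_j=X_j\cap Z$, so the inclusion is an equality. If $Z(\Lambda)=Z$, Lemma A.1 shows that every $\bar\Lambda_j$ is positive definite. ∎

Lemmas A.1, A.4 and A.6, together with (9), show that **every free subspace is self-supporting and closed**.

We will twice use the following fact. If $A$, $U$ and $W$ are subspaces of an inner product space with $W\perp U$, then
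$$\operatorname{tr}(\Pi_W\Pi_A)\le\dim A-\dim(A\cap U). \tag{10}$$
To see this, compute the trace in an orthonormal basis of $A$ that extends one of $A\cap U$.

**Lemma A.7 (Free Subspace of the Greatest Equilibrium).** *$Z(\Lambda^*)=Z^+$.*

*Proof.* Put $Z=Z(\Lambda^*)$ and $Z_i=K_i\cap Z$. We first show that $f(U)\le f(Z)$ for every $U\subseteq Z$.

Let $B_\varepsilon$, $R_i^\varepsilon$ and $T_i^\varepsilon$ belong to $\Lambda^\varepsilon$, and let $B_0$ and $R_i^0$ belong to $\Lambda^*$. By Lemma A.2, $\Delta:=B_\varepsilon-B_0$ is positive semidefinite and tends to zero. For $z\in Z=\ker B_0$, we have $B_\varepsilon(z,\cdot)=\Delta(z,\cdot)$. Norms $\|\cdot\|$ and projections below refer to $B_\varepsilon$.

Take $u\in Z$ with $\|u\|=1$, and set
$$y=T_i^\varepsilon u,\qquad\theta=B_\varepsilon(u,y),\qquad a=\|\Pi_{Z_i}u\|\le1.$$
Lemma A.3(1) gives $R_i^\varepsilon[y]=\theta\le\frac12$ and $\|y\|^2\le\theta/2$.

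Write $y=z+w$, with $z\in Z_i=\ker R_i^0$ and $w$ in a fixed complement of $Z_i$ in $X_i$. Since $R_i^0[w]=R_i^0[y]\le\frac12$, the vector $w$ lies in a fixed bounded set. Hence $\Delta[w]^{1/2}\le\delta_\varepsilon$, where $\delta_\varepsilon\to0$ does not depend on $u$. It follows that
$$\|z\|=\Delta[z]^{1/2}\le\Delta[y]^{1/2}+\delta_\varepsilon\le\sqrt{\theta/2}+\delta_\varepsilon .$$
By Cauchy–Schwarz and $\Delta[u]=1$,
$$\theta=B_\varepsilon(u,z)+\Delta(u,w)\le a\sqrt{\theta/2}+2\delta_\varepsilon\le\frac{a^2}4+\frac\theta2+2\delta_\varepsilon .$$
We conclude that
$$B_\varepsilon(u,T_i^\varepsilon u)\le\tfrac12\|\Pi_{Z_i}u\|^2+4\delta_\varepsilon .$$

Sum this inequality over $i$ and over an orthonormal basis of the orthogonal complement of $U$ in $Z$. Since the $T_i^\varepsilon$ sum to the identity, (10) yields
$$\dim Z-\dim U\le\tfrac12\sum_i\big(\dim(K_i\cap Z)-\dim(K_i\cap U)\big)+4n\,\delta_\varepsilon\dim E.$$
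Letting $\varepsilon\downarrow0$ gives $f(U)\le f(Z)$.

For an arbitrary subspace $U$, (5) and the closedness of $Z$ now give
$$f(U)\le f(U+Z)+f(U\cap Z)-f(Z)\le f(U+Z)\le f(Z).$$
The last inequality is strict unless $U\subseteq Z$. So $Z$ is the largest maximizer of $f$. ∎

### A.5 Global Uniqueness (Proof of Proposition 1)

By Lemma A.5, two regular equilibria dominate each other, so they coincide. Lemma A.4 shows that the dimension condition is necessary. If it holds, then $Z^+=0$, and $\Lambda^*$ is regular by Lemma A.7. ∎

### A.6 Classification (Proof of Proposition 2)

We have shown that every free subspace satisfies (S) and (C). Conversely, let $Z$ satisfy both. By (9) and Proposition 1, the quotient by $Z$ has exactly one regular equilibrium. By Lemma A.6, exactly one equilibrium has free subspace $Z$.

For part 1, suppose $Z(\Lambda)\subseteq Z(\Lambda')$. By Lemma A.1, both profiles descend to $E/Z(\Lambda)$, where the first is regular. Lemma A.5 gives $\Lambda'\preceq\Lambda$. The converse follows from the monotonicity of (3).

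For part 2, Lemma A.7 identifies the greatest equilibrium. The quotient by $\widehat Z$ has an equilibrium by Lemma A.2. The free subspace of its lift contains $\widehat Z$ and is self-supporting, so it equals $\widehat Z$. By part 1, this equilibrium is the least one. Part 3 follows. ∎

## B Proofs for Section 4

### B.1 Selection (Proof of Proposition 3)

*Part 1.* For $s\in[0,1]$, we have $V_j+s\Lambda_j\succeq s(V_j+\Lambda_j)$. Hence
$$F(s\Lambda)\succeq sF(\Lambda). \tag{11}$$
Choose $t\in(0,1)$ and $\tau\ge v$ with $t\Lambda^*\preceq\Lambda^0\preceq\tau I$. By (11), the sequence $L^k=F^k(t\Lambda^*)$ increases to a limit $L$, and
$$t\Lambda^*\preceq L^k\preceq L\preceq\Lambda^*.$$
All these profiles have the same kernels. Convergence therefore implies $L^k\succeq s_kL$ for some numbers $s_k\in[0,1]$ tending to $1$. By (11),
$$s_kF(L)\preceq L^{k+1}\preceq F(L).$$
So $L$ is an equilibrium. It has the same free subspace as $\Lambda^*$, so $L=\Lambda^*$ by Proposition 2. Finally, $L^k\preceq F^k(\Lambda^0)\preceq F^k(\tau I)$, and both bounds converge to $\Lambda^*$.

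*Part 2.* The perturbed market has no nonzero riskless trades, so its equilibrium is unique by Proposition 2. If $D_i\preceq\varepsilon I$ for all $i$, Lemma A.2 places this equilibrium between $\Lambda^*$ and $\Lambda^\varepsilon$. The same lemma gives convergence.

*Part 3.* Constraint (6) says exactly that $\Lambda\preceq F(\Lambda)$. The profile $\Lambda^*$ is feasible and dominates every feasible profile. It is therefore the unique maximizer of the total trace. ∎

### B.2 Three Orders of Price Impact (Proof of Proposition 4)

For $\varepsilon>0$, the equilibrium is the unique positive definite solution of a system of rational equations. By the Tarski–Seidenberg theorem, $\varepsilon\mapsto B_\varepsilon[u]$ is semialgebraic. A positive semialgebraic function is asymptotic at $0^+$ to $c\varepsilon^\gamma$ for some $c>0$ and rational $\gamma$ (see Bochnak et al., 1998). Since
$$\varepsilon|u|^2/n\le B_\varepsilon[u]\le B_1[u]\qquad(\varepsilon\le1),$$
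we have $\gamma\in[0,1]$. By Lemmas A.2 and A.7, $\gamma=0$ exactly when $u\notin Z^+$.

Set $C_\varepsilon=B_\varepsilon/\varepsilon$ and $Q_i^\varepsilon=R_i^\varepsilon/\varepsilon$. These are the forms $B$ and $R_i$ for the market with risk forms $I+V_i/\varepsilon$, whose order shares are still $T_i^\varepsilon$. By Lemma A.2, $C_\varepsilon$ increases as $\varepsilon\downarrow0$. Define the subspace
$$Y=\{u:\sup_\varepsilon C_\varepsilon[u]<\infty\},$$
and let $C_0$ be the limiting inner product on $Y$. It remains to prove that $Y=Z^-$.

Lemma A.3(3) gives
$$Q_i^\varepsilon\preceq2C_\varepsilon+I\ \text{ on }K_i,\qquad Q_i^\varepsilon\succeq2C_\varepsilon+\tfrac12(I+V_i/\varepsilon)\ \text{ on }X_i. \tag{12}$$
For $\varepsilon<\eta$, $z\in Y$ and $y\in E$, Cauchy–Schwarz for the form $C_\varepsilon-C_\eta$ gives
$$|C_\varepsilon(z,y)-C_\eta(z,y)|\le\big(C_0[z]-C_\eta[z]\big)^{1/2}C_\varepsilon[y]^{1/2}. \tag{13}$$

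**Step 1: $f(U)\le f(Y)$ for $U\supseteq Y$.** In this step, norms $\|\cdot\|$ and projections refer to $C_\varepsilon$. Let $H_i$ be a fixed complement of $K_i\cap Y$ in $K_i\cap U$. Then $H_i\cap Y=0$.

For each $M$, the compact sets $\{y\in H_i:|y|=1,\ C_\varepsilon[y]\le M\}$ are nested and have empty intersection. They are therefore empty for small $\varepsilon$. So $|y|\to0$ uniformly over $y\in H_i$ with $\|y\|=1$. This has two consequences.

First, (12) gives $Q_i^\varepsilon\preceq(2+o(1))C_\varepsilon$ on $H_i$. Restricting the maximum in Lemma A.3(1) to $H_i$ yields
$$T_i^\varepsilon\succeq\big(\tfrac12-o(1)\big)\Pi_{H_i}.$$

Second, $H_i$ becomes orthogonal to $Y$. To see this, take $y\in H_i$ and $z\in Y$ with $\|y\|=\|z\|=1$, so that $|z|\le\sqrt n$. For fixed $\eta$, we have $C_\eta(z,y)\to0$ uniformly. The right side of (13) is uniformly small when $\eta$ is small. Hence $\operatorname{tr}(\Pi_Y\Pi_{H_i})\to0$.

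Let $W$ be the orthogonal complement of $Y$ in $U$. Since $H_i\subseteq U$, we obtain $\operatorname{tr}(\Pi_W\Pi_{H_i})\to\dim H_i$. Therefore
$$\dim U-\dim Y=\sum_i\operatorname{tr}(\Pi_WT_i^\varepsilon)\ge\tfrac12\sum_i\dim H_i-o(1).$$
In the limit, this is $f(U)\le f(Y)$.

**Step 2: $f(U)<f(Y)$ for $U\subsetneq Y$.** In this step, norms $\|\cdot\|$ and projections refer to $C_0$. Fix $u\in Y$ with $\|u\|=1$, and put
$$y_i^\varepsilon=T_i^\varepsilon u,\qquad\theta_i^\varepsilon=C_\varepsilon(u,y_i^\varepsilon)=Q_i^\varepsilon[y_i^\varepsilon]\le\tfrac12 .$$
The vectors $y_i^\varepsilon$ are bounded by (12). Along a subsequence, $y_i^\varepsilon\to y_i$ and $\theta_i^\varepsilon\to\theta_i$ for all $i$. The limits satisfy $\sum_iy_i=u$ and $\sum_i\theta_i=1$.

In the second inequality of (12), bound $C_\varepsilon$ below by $C_\eta$. Let $\varepsilon\downarrow0$ and then $\eta\downarrow0$. This shows that
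$$y_i\in K_i\cap Y,\qquad\theta_i\ge2\|y_i\|^2+\tfrac12|y_i|^2 .$$
Taking the same limits in (13) gives $\theta_i=C_0(u,y_i)$. With $a_i=\|\Pi_{K_i\cap Y}u\|$, we obtain
$$\theta_i=2C_0(u,y_i)-\theta_i\le2a_i\|y_i\|-2\|y_i\|^2-\tfrac12|y_i|^2\le\tfrac12a_i^2-\tfrac12|y_i|^2 .$$
Some $y_i$ is nonzero, so $1<\frac12\sum_ia_i^2$.

Sum this strict inequality over an orthonormal basis of the orthogonal complement of $U$ in $Y$. By (10),
$$\dim Y-\dim U<\tfrac12\sum_i\big(\dim(K_i\cap Y)-\dim(K_i\cap U)\big),$$
which is $f(U)<f(Y)$.

**Step 3.** For any subspace $U$, inequality (5) and the two preceding steps give
$$f(U)\le f(U\cap Y)+f(U+Y)-f(Y)\le f(U\cap Y)\le f(Y).$$
The last inequality is strict unless $U\supseteq Y$. Hence $Y=Z^-$. ∎

## C Proofs for Section 5

### C.1 Law of One Price (Proof of Proposition 5)

Let $(y_j)_j$ be an optimal split of $u$ in (3). Evaluate (1) at $y_j$ and sum over $j$. By (7) and market clearing,
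$$p\cdot u=\sum_jV_j(\omega_j,y_j)-B\Big(u,\sum_jq_j\Big)=\sum_jV_j(\omega_j,y_j).$$
If $u\in Z(\Lambda)$, then $y_j\in\ker R_j\subseteq K_j$, so the sum vanishes.

Otherwise $B(u,\cdot)\ne0$. If the customers' trading spaces span $E$, (7) gives $y_j\ne0$ for some customer $j$. The sum is then a nonzero linear function of the targets. ∎

### C.2 Network Characterization (Proof of Proposition 6)

**Separating assets.** Reversing the signs of all listings of one asset preserves every $K_i$. It therefore preserves $Z^+$, $Z^-$ and $\widehat Z$. So each of these spaces is a direct sum over assets. On such direct sums, $f$ is additive, and (S) holds exactly when it holds for each summand. We may thus work with one asset and $m$ exchanges, with basis vectors $e_a$.

**Reduction to partitions.** We have
$$\dim Z_{\mathcal P}=m-|\mathcal P|,\qquad\dim(K_i\cap Z_{\mathcal P})=|N_i|-\mathcal P(N_i).$$
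Thus $f(Z_{\mathcal P})+g(\mathcal P)$ does not depend on $\mathcal P$.

Let $Z$ maximize $f$. Then $Z\subseteq\sum_iK_i$, since otherwise intersecting with this sum would increase $f$. Every vector in $Z$ therefore has coordinate sum zero, so each $\bar e_a\in E/Z$ is nonzero.

Choose a basis $\bar e_{a_1},\dots,\bar e_{a_d}$ of $E/Z$. Let $M_k$ be the span of its first $k$ vectors, with $M_0=0$. The sets
$$\{a:\bar e_a\in M_k\setminus M_{k-1}\},\qquad k=1,\dots,d,$$
form a partition $\mathcal P$ with $d$ blocks, so $\dim Z_{\mathcal P}=\dim Z$. Vectors $\bar e_a$ chosen from distinct blocks are linearly independent. Hence
$$\dim(K_i\cap Z)\le|N_i|-\dim\bar X_i\le|N_i|-\mathcal P(N_i).$$
It follows that $Z_{\mathcal P}$ also maximizes $f$. If $Z$ is $Z^+$ or $Z^-$, containment and equality of dimensions force $Z=Z_{\mathcal P}$. This proves the statement about $\mathcal P^\pm$.

**Part 1.** In a graph, $g(\mathcal P)$ is the number of edges between blocks minus $2(|\mathcal P|-1)$. The theorem of Tutte (1961) and Nash-Williams (1961) states that a finite multigraph has two edge-disjoint spanning trees if and only if this quantity is nonnegative for every partition of its vertices.

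Subdividing a block of $\mathcal P^+$ cannot decrease $g$. So each block induces a subgraph with two edge-disjoint spanning trees.

Conversely, suppose a vertex set inducing two such trees meets $k\ge2$ blocks. At least $2(k-1)$ edges run between those blocks. Merging them does not increase $g$, which contradicts the choice of $\mathcal P^+$ as the coarsest minimizer.

**Part 2.** A self-supporting subspace is spanned by the edge vectors $e_a-e_b$ that it contains. It therefore equals some $Z_{\mathcal P}$. For such a space, (S) says that each block is connected and remains so after any one edge is deleted. Thus $\widehat Z$ corresponds to the partition into 2-edge-connected components. By part 1, it equals $Z^+$ exactly when each component has two edge-disjoint spanning trees. Now apply Proposition 2.

**Part 3.** It remains to interpret (C) for a self-supporting $Z_{\mathcal P}$. By (9), it says that the largest maximizer of $\bar f$ is zero. The function $\bar f$ is the excess competition of the graph obtained by contracting the blocks and deleting loops. Its largest maximizer is a partition subspace, as shown above. For a partition $\mathcal Q$ of the contracted graph,
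$$\bar f(Z_{\mathcal Q})=\sum_{A\in\mathcal Q}\big(e(A)-2|A|+2\big),$$
where $e(A)$ counts the edges inside $A$. This is negative for every partition other than the one into singletons exactly when $e(A)\le2|A|-3$ for all $A$ with $|A|\ge2$. ∎

### C.3 Multiplicity (Proof of Proposition 7)

A cycle has two partitions into 2-edge-connected blocks: the singletons and the whole cycle. Both satisfy the count in Proposition 6(3) when the length is at least three.

For $r$ triangles sharing a vertex, such a partition is obtained by merging any subset of the triangles into the common vertex. The contracted graph has the same form. Any $k$ of its vertices span at most $\lfloor3(k-1)/2\rfloor$ edges, which is at most $2k-3$ for $k\ge2$. All $2^r$ partitions therefore give equilibria.

For the triangle with two assets, write $E=\mathbb R^3\otimes\mathbb R^2$. Let $E_0\subset\mathbb R^3$ be the plane of vectors with coordinate sum zero, and let $k_1,k_2,k_3\in E_0$ be the three edge vectors. Dealer $i$ has $K_i=k_i\otimes\mathbb R^2$. For a line $\ell\subset\mathbb R^2$, put
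$$Z_\ell=E_0\otimes\ell .$$
Then $K_i\cap Z_\ell=k_i\otimes\ell$. Any two of these three spaces span $Z_\ell$, so (S) holds.

In $E/Z_\ell$, the images of the three $K_i$ are distinct lines. A one-dimensional subspace contains at most one of them, so $\bar f\le1-2<0$ on it. On a subspace of dimension at least two, $\bar f\le3-4<0$. By (9), condition (C) holds.

Proposition 2 now gives a distinct equilibrium for every line $\ell$. ∎
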